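\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Count}{\textup{\textsc{Count}}}
\newcommand{\CD}{\textup{\textsc{CountDistinct}}}
\newcommand{\str}{\mathtt{str}}
\newcommand{\len}{\mathtt{len}}
\newcommand{\one}{\mathbf{1}}

\title{Internal Dictionary Counting via Leftmost Occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{internal dictionary matching} (IDM), we preprocess a text $T$ of length $n$ together with a dictionary of $d$ of its substrings, and then answer questions about the patterns found in a query substring $T[l,r]$. Chen, Dai, Mang, Shi, and Xu showed that the distinct patterns in $T[l,r]$ can be counted in $O(\log n)$ time, using $O(n\log^2 n+d)$ space and $O(n\log^2 n+d\sqrt{\log n})$ preprocessing time. We give a short proof of their theorem with the same bounds. It has two steps:
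\begin{itemize}
\item Counting all pattern occurrences takes three table lookups and one range counting query, once the query is moved to the leftmost occurrence of $T[l,r]$.
\item Counting distinct patterns takes two such counts and one descent of a persistent binary tree.
\end{itemize}
The proof needs neither their Basic Substring Structure nor link-cut trees.
\end{abstract}

\section{Introduction}

\emph{Dictionary matching} asks for the occurrences of a fixed set of patterns in a text, and its classical solution is the Aho--Corasick automaton~\cite{AC}. In the \emph{internal} setting, every string involved is a substring of one text $T$ and is specified by two positions. The case of a single pattern is known as \emph{internal pattern matching}~\cite{IPM}.

The \emph{internal dictionary matching} (IDM) problem of Charalampopoulos et al.~\cite{IDM} combines the two. Its input is a text $T$ of length $n$ and a dictionary $\D$ of $d$ substrings of $T$, called patterns. We consider its two counting queries:
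\begin{itemize}
\item $\Count(l,r)$: How many occurrences of patterns lie inside $T[l,r]$?
\item $\CD(l,r)$: How many patterns occur at least once in $T[l,r]$?
\end{itemize}
The patterns may have $\Theta(nd)$ occurrences in total, so near-linear preprocessing cannot list them.

The first solution for $\Count$ used locally consistent parsing and had query time $O(\log^2 n/\log\log n)$~\cite{IDM}. For $\CD$, the early results were approximations and time--space trade-offs~\cite{IDM,CPM}. Chen, Dai, Mang, Shi, and Xu~\cite{Chen} then obtained exact answers in logarithmic time after near-linear preprocessing. To our knowledge, theirs is the only previous proof of this result. It rests on the \emph{Basic Substring Structure} (BASS), which arranges equivalence classes of substrings as blocks of a grid, and on link-cut trees run over two suffix trees.

\subsection{Our Results}

We reprove both counting theorems of~\cite{Chen} with unchanged bounds. Table~\ref{tab:compare} compares the two proofs.

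\begin{table}[ht]
\centering
\caption{Ingredients of the two proofs}
\label{tab:compare}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{2.5cm}|p{4.6cm}|p{5.8cm}|c|}
\hline
\textbf{Task} & \textbf{This paper} & \textbf{Chen et al.~\cite{Chen}} & \textbf{Section}\\
\hline
$\Count$ & One identity and one range counting structure & Equivalence classes, their block shapes and adjacencies, and range counting in each class & \ref{sec:count}\\
\hline
Key position & One descent of a persistent tree & Link-cut events on the suffix tree of the reversed text, and binary search & \ref{sec:distinct}\\
\hline
Correction term & The same descent & Link-cut events on the suffix tree, an analysis of child counts, and persistent range additions & \ref{sec:distinct}\\
\hline
\end{tabular}
\end{table}

\subsubsection{Counting Distinct Patterns}

Our goal is the main theorem of~\cite{Chen}.

\begin{theorem}[CountDistinct]\label{thm:distinct}
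Given $T$ and $\D$, one can build in $O(n\log^2 n+d\sqrt{\log n})$ time a data structure of size $O(n\log^2 n+d)$ that returns $\CD(l,r)$ in $O(\log n)$ time.
\end{theorem}

As in~\cite{Chen}, we express the answer through two $\Count$ values and a correction term, and we split the query at a key position. That decomposition is theirs. The difference is that we sum the correction over text positions, where they sum over branching nodes. It then becomes a prefix sum that stops at the key position, so a single search finds both.

To maintain this sum, we use $O(n\log n)$ pairs of consecutive occurrences. Such pairs are well known, as the bridges of Amir et al.~\cite{RangeLCP} and the right closed repeats of Kosolobov~\cite{Kos}. We generate them by smaller-half merging of leaf lists, as in Brodal et al.~\cite{Brodal}, and include the proof.

\subsubsection{Counting All Occurrences}

The proof of Theorem~\ref{thm:distinct} needs fast $\Count$ queries, which are the reason it depended on BASS in~\cite{Chen}. We obtain them directly.

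\begin{theorem}[Count]\label{thm:count}
Given $T$ and $\D$, one can build in $O(n+d\sqrt{\log n})$ time a data structure of size $O(n+d)$ that returns $\Count(l,r)$ in $O(\log n/\log\log n)$ time.
\end{theorem}

Range counting with one point per pattern is already used in~\cite{Chen}. Inclusion--exclusion over four $\Count$ values appears in~\cite{CPM}, as do the prefix counts $f$ defined below. Our contribution is to apply inclusion--exclusion at the \emph{leftmost} occurrence of the query string. There, the only term that cannot be tabulated involves at most one occurrence of each pattern, and that occurrence is known in advance.

\section{Preliminaries}

We work in the word RAM with $\Theta(\log n)$-bit words and measure space in words. As in~\cite{Chen}, the alphabet is linearly sortable. Patterns are nonempty, and each is given by the endpoints of one occurrence.

\paragraph{Fragments and matches.}
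A \emph{fragment} is a pair $(i,k)$ with $1\le i\le k\le n$. It is an \emph{occurrence} of the string $T[i,k]$ at position $i$, and it lies \emph{inside} $[l,r]$ if $l\le i$ and $k\le r$. A \emph{match} is a fragment with $T[i,k]\in\D$. Thus $\Count(l,r)$ is the number of matches inside $[l,r]$. We set $\Count(r+1,r)=0$.

\paragraph{Suffix trees.}
We use the suffix tree of $T\$$, where $\$$ is a new letter. Its leaves are $1,\dots,n+1$, and leaf $i$ spells $T[i,n]\$$. A node $v$ spells the string $\str(v)$, of length $\len(v)$. Every node counts as its own ancestor. The \emph{locus} of a substring $U$ is the highest node whose string has $U$ as a prefix. Hence $U$ is a prefix of $\str(v)$ exactly when the locus of $U$ is an ancestor of $v$. In particular, the leaves below the locus are the positions where $U$ occurs.

We use two published results, both of which are also used in~\cite{Chen}.

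\begin{theorem}[\cite{FFM,BKPR}]\label{thm:locus}
In $O(n)$ time one can build the suffix tree of $T\$$ and an $O(n)$-size structure that, given $l$ and $r$, returns the locus of $T[l,r]$ in $O(1)$ time.
\end{theorem}

\begin{theorem}[\cite{CP}]\label{thm:range}
A set of $m$ planar points in rank space can be stored in $O(m)$ words, in $O(m\sqrt{\log m})$ time, so that the points in any axis-parallel quadrant can be counted in $O(\log m/\log\log m)$ time.
\end{theorem}

Our points have coordinates in $[1,n]$. Counting sort and two tables of size $O(n)$ translate points and queries to rank space, at an extra $O(n+m)$ preprocessing cost.

\section{On Counting Occurrences}
\label{sec:count}

\subsection{Leftmost Occurrences}

Store at each node the smallest leaf below it. By Theorem~\ref{thm:locus}, we can then find the leftmost occurrence in $T$ of any $T[l,r]$ in constant time. Let $(a_P,b_P)$ be the leftmost occurrence of a pattern $P$. If the input lists a pattern several times, radix sorting these pairs removes the copies in $O(n+d)$ time. We may therefore assume that the patterns are distinct, and so $d\le n^2$.

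A fragment that contains a leftmost occurrence is itself a leftmost occurrence. Together with inclusion--exclusion, this gives the following identity.

\begin{lemma}\label{lem:count}
If $(a,b)$ is the leftmost occurrence of $T[l,r]$, then
\begin{align*}
\Count(l,r)={}&\Count(a,n)+\Count(1,b)-\Count(1,n)\\
&+\bigl|\{P\in\D : a_P<a \text{ and } b_P>b\}\bigr|.
\end{align*}
\end{lemma}

For example, take $T=\texttt{abbab}$ and $\D=\{\texttt{b},\texttt{ab},\texttt{abb}\}$. The leftmost occurrence of $T[5,5]$ is $(2,2)$, and the lemma gives $\Count(5,5)=4+2-6+1=1$. The last term counts $\texttt{abb}$.

Appendix~\ref{sec:proofs} contains the proof of Lemma~\ref{lem:count}.

\subsection{Data Structure}

For a node $v$, let $f(v)$ be the number of patterns that are prefixes of $\str(v)$. To compute $f$ in $O(n+d)$ time, place one mark at the locus of each pattern and sum the marks from the root downwards. Note that $f(\mathrm{root})=0$.

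The value of $f$ at leaf $i$ is the number of matches starting at $i$. Suffix sums of these values therefore give $\Count(a,n)$ for every $a$. The same computation on the reversed text and reversed patterns gives $\Count(1,b)$ for every $b$. We store both tables, and we store the points $(a_P,b_P)$ in the structure of Theorem~\ref{thm:range}. Since $d\le n^2$, this takes $O(n+d\sqrt{\log n})$ time and $O(n+d)$ space.

A query finds $(a,b)$ and evaluates Lemma~\ref{lem:count} with three lookups and one quadrant count, in $O(\log n/\log\log n)$ time. This proves Theorem~\ref{thm:count}.

\section{On Counting Distinct Patterns}
\label{sec:distinct}

We now prove Theorem~\ref{thm:distinct} by subtracting from $\Count(l,r)$ the matches that repeat an earlier one.

\subsection{Problem Decomposition}

Call a fragment $(i,k)$ \emph{$l$-repeated} if $T[i,k]$ also occurs at some position $j$ with $l\le j<i$. A single node describes all such fragments starting at $i$.

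\begin{definition}
Let $l,i\in[1,n+1]$. If $i>l$, let $v_l(i)$ be the deepest ancestor of leaf $i$ that has a leaf $j$ with $l\le j<i$ below it. If $i\le l$, let $v_l(i)$ be the root. Put $e_l(i)=i+\len(v_l(i))$.
\end{definition}

For $i>l$, the string $\str(v_l(i))$ is the longest prefix of $T[i,n]$ that also occurs at a position in $[l,i-1]$. For $i\le l$, it is empty. In both cases,
\begin{equation}\label{eq:repeated}
(i,k)\text{ is $l$-repeated}\iff k<e_l(i).
\end{equation}
Consequently, exactly $f(v_l(i))$ of the matches starting at $i$ are $l$-repeated.

\begin{definition}[Key Position]
The \emph{key position} of a query $(l,r)$ is the smallest $p$ with $e_l(p)>r$.
\end{definition}

We have $e_l(i)=i$ for $i\le l$, and $e_l(r+1)>r$. So $p$ exists and $l<p\le r+1$. (It is one more than the key position of~\cite{Chen}.)

\begin{lemma}\label{lem:distinct}
If $p$ is the key position of $(l,r)$, then
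\[
\CD(l,r)=\Count(l,r)-\Count(p,r)-\sum_{i<p}f(v_l(i)).
\]
\end{lemma}

In the example above, the query $(1,5)$ has $e_1(1),\dots,e_1(4)=1,2,4,6$, so $p=4$. The lemma gives $\CD(1,5)=6-2-1=3$.

Appendix~\ref{sec:proofs} contains the proof of Lemma~\ref{lem:distinct}.

\subsection{Finding the Changes}

Theorem~\ref{thm:count} handles the first two terms, so it remains to find $p$ and the sum. We will store the array $v_l$ for every $l$. This is affordable because its entries change only $O(n\log n)$ times in total as $l$ decreases.

\begin{lemma}\label{lem:changes}
In $O(n\log^2 n)$ time one can compute a list $L$ of $O(n\log n)$ triples $(j,i,v)$, each consisting of leaves $j<i$ and a common ancestor $v$, with the following property. For all $l,i\in[1,n+1]$, the node $v_l(i)$ is the deepest node of
\[
\{\mathrm{root}\}\cup\{v : (j,i,v)\in L \text{ for some } j\ge l\}.
\]
\end{lemma}

Appendix~\ref{sec:proofs} contains the proof of Lemma~\ref{lem:changes}.

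\subsection{Final Construction}

\begin{lemma}\label{lem:tree}
Given the suffix tree and $f$, one can build in $O(n\log^2 n)$ time and space a structure that, for any query $(l,r)$, returns the key position $p$ and $\sum_{i<p}f(v_l(i))$ in $O(\log n)$ time.
\end{lemma}

\begin{proof}
Take a balanced binary tree whose leaves, called \emph{cells}, are $1,\dots,n+1$ from left to right. We keep one version of it for each $l$. In version $l$, cell $i$ holds $v_l(i)$. Each node stores the maximum of $e_l(i)$ and the sum of $f(v_l(i))$ over the cells below it.

In version $n+1$, every cell holds the root of the suffix tree. For $l=n,\dots,1$, we obtain version $l$ from version $l+1$ as follows. For each triple $(l,i,v)\in L$, write $v$ into cell $i$ if $v$ is deeper than the node already there. The result is correct by Lemma~\ref{lem:changes}. Each write copies the path to the cell and recomputes the values on it, which leaves earlier versions intact~\cite{DSST}. There are $O(n\log n)$ writes, each costing $O(\log n)$ time and space.

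For a query, start at the top of version $l$ with $s=0$. If the maximum stored at the left child exceeds $r$, move left. Otherwise, add the sum stored at the left child to $s$ and move right. At every step, the current subtree contains cell $p$, and $s$ is the sum over all cells to the left of that subtree. After $O(\log n)$ steps we reach cell $p$ with $s=\sum_{i<p}f(v_l(i))$.
\end{proof}

\subsection{Conclusion}

Build the structures of Theorem~\ref{thm:count} and Lemma~\ref{lem:tree}. Together they take $O(n\log^2 n+d\sqrt{\log n})$ time and $O(n\log^2 n+d)$ space. A query evaluates Lemma~\ref{lem:distinct} with one descent and at most two $\Count$ queries, in $O(\log n)$ time. This proves Theorem~\ref{thm:distinct}.

\begin{remark}
The constant-time locus queries and Theorem~\ref{thm:range} matter only for the dependence on $d$. Replacing them by binary lifting and a second persistent tree gives $O(\log n)$ query time with $O(n\log^2 n+d\log n)$ space and preprocessing, from textbook tools alone.
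\end{remark}

\appendix

\section{Omitted Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Since $T[l,r]=T[a,b]$, we have $\Count(l,r)=\Count(a,b)$. Every fragment $(i,k)$ satisfies
\[
\one[i\ge a \text{ and } k\le b]=\one[i\ge a]+\one[k\le b]-1+\one[i<a \text{ and } k>b].
\]
Sum this over all matches. The left side gives $\Count(a,b)$, and the first three terms on the right give $\Count(a,n)+\Count(1,b)-\Count(1,n)$.

The last term counts the matches $(i,k)$ with $i<a$ and $k>b$. Each of them is the leftmost occurrence of its pattern. Indeed, an occurrence of that pattern at $i-\delta$ with $\delta>0$ would contain an occurrence of $T[a,b]$ at $a-\delta$, contrary to the choice of $(a,b)$. These matches are therefore exactly the pairs $(a_P,b_P)$ with $a_P<a$ and $b_P>b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:distinct}]
Among the occurrences of a pattern inside $[l,r]$, all but the first are $l$-repeated, and the first is not. So $\CD(l,r)$ equals $\Count(l,r)$ minus the number of $l$-repeated matches inside $[l,r]$. We count these by their starting position $i$.

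\emph{Case $i<p$.} There are $f(v_l(i))$ $l$-repeated matches starting at $i$, and none if $i\le l$. By~\eqref{eq:repeated}, each ends before $e_l(i)$, and $e_l(i)\le r$ by the choice of $p$. So all of them lie inside $[l,r]$. This case contributes $\sum_{i<p}f(v_l(i))$.

\emph{Case $i\ge p$.} If $p\le r$, then $(p,r)$ is $l$-repeated by~\eqref{eq:repeated}. That is, $T[p,r]$ occurs at $p-\delta\ge l$ for some $\delta>0$. Shifting left by $\delta$ shows that every match inside $[p,r]$ is $l$-repeated. This case therefore contributes $\Count(p,r)$, which is also correct when $p=r+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:changes}]
Process the suffix tree bottom-up, building for each node a balanced search tree of the leaves below it, ordered by position. At an internal node $v$, take over the search tree of a child with the most leaves, and insert the leaves of the other children one at a time. After inserting $x$, find its current predecessor $x^-$ and successor $x^+$. Add $(x^-,x,v)$ and $(x,x^+,v)$ to $L$, omitting a triple if that neighbour does not exist.

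A leaf is inserted at $v$ only if $v$ has at least twice as many leaves as the child containing that leaf. So each leaf is inserted at most $\log_2(n+1)$ times. Each insertion takes $O(\log n)$ time and adds at most two triples, which gives the stated bounds.

Now fix $l$ and $i$. If $i\le l$, no triple $(j,i,v)$ has $j\ge l$, and $v_l(i)$ is the root, as required. Suppose $i>l$. For any triple $(j,i,v)$ with $j\ge l$, the node $v$ is an ancestor of leaf $i$ with a leaf of $[l,i-1]$ below it. So $v$ is no deeper than $v_l(i)$.

It remains to find a triple that attains $v=v_l(i)$. Let $j$ be the largest leaf below $v$ that is smaller than $i$. Then $j\ge l$. The leaves $j$ and $i$ lie below different children of $v$, since otherwise $v$ would not be deepest. Hence at least one of them is inserted at $v$. No leaf below $v$ lies strictly between them, so they are neighbours as soon as both are in the search tree of $v$. The insertion that brings them together adds $(j,i,v)$ to $L$.
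\end{proof}

\end{document}
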